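\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\Op}{{\mathcal{O}p}}
\newcommand{\Ann}{{\operatorname{Ann}}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Microflexibility of horizontal curves]{A short proof of microflexibility and local integrability for horizontal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\xi$ be a bracket-generating distribution. For $\xi$ analytic, A. del Pino and T. Shin proved that the singular germs lie in a closed set of infinite codimension, and that the horizontal curves avoiding this set are microflexible and locally integrable. We give a short proof of their result, in which a finite list of hypersurfaces, cut out by iterated brackets, replaces the stratification of the annihilator of $\xi$.

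One further lemma extends the result to all smooth bracket-generating distributions, with no condition on the growth vector.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

\subsection{Context of the problem}

Let $\xi \subset TM$ be a smooth distribution of rank $l$ on an $m$-manifold. We assume throughout that $\xi$ is \textbf{bracket-generating}: for some integer $\kappa \geq 2$, the \textbf{step}, the brackets of length at most $\kappa$ of sections of $\xi$ span every tangent space. All curves are smooth, and those tangent to $\xi$ are called \textbf{horizontal}.

The $h$-principle asks two things of a class of horizontal curves:
\begin{itemize}
\item \textbf{Local integrability}: every vector in $\xi$ is the velocity of a curve in the class.
\item \textbf{Microflexibility}: a deformation of such a curve, prescribed near a closed part of its domain, extends to the whole domain for a short time.
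\end{itemize}
Both are required in families and relative to a closed set of parameters. The precise statements are Propositions \ref{prop:integrability} and \ref{prop:microflexibility}.

M. Gromov \cite[p. 84]{Gr86} asserted both properties for the class of all horizontal curves, but the rigid curves of R. Bryant and L. Hsu \cite{BH} are not microflexible. Y. Eliashberg and N.M. Mishachev \cite{EM} proposed to repair the assertion by passing to a subclass. A. del Pino and T. Shin \cite{PS} did so for analytic $\xi$, and conjectured that analyticity is unnecessary.

\subsection{Microregular curves}

A horizontal curve $\gamma: [a,b] \to M$ is \textbf{regular} if the endpoint map $\nu \mapsto \nu(b)$, defined on horizontal curves with $\nu(a) = \gamma(a)$, has surjective differential at $\gamma$. If not, it is \textbf{singular}. A germ at $0$ is singular if it is represented by a singular curve with $a<0<b$. We denote by $J^r(M,\xi)$ the manifold of $r$-jets at $0$ of horizontal curves, and give the set of horizontal germs the topology induced by all the jet maps $j^r$.

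Fix a subset $V \subset M$. If $(M,\xi)$ is analytic, $V$ may be any closed, nowhere dense, semianalytic set. Otherwise $V = \emptyset$.

\begin{definition} \label{def:microregular}
The set $\Sigma^r \subset J^r(M,\xi)$ of \textbf{inadmissible} jets is the closure of the set of $r$-jets of horizontal germs that are singular or take values in $V$.

A horizontal curve $\gamma$ is \textbf{microregular} at $t$ if $j^r_t\gamma \notin \Sigma^r$ for some $r$. It is microregular if this holds at every $t$.
\end{definition}

The natural choice is $V = \emptyset$, which gives the largest open set of germs containing no singular one. The definition in \cite{PS} depends on auxiliary stratifications. We allow $V \neq \emptyset$ in order to cover it: for every choice of stratifications, it is exactly Definition \ref{def:microregular} for a suitable $V$ (Proposition \ref{prop:comparison}).

\subsection{Statement of the main results}

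\begin{theorem} \label{thm:main}
Microregular curves of a bracket-generating distribution are locally integrable and microflexible. Both properties hold in families and relative to any closed set of parameters.
\end{theorem}

\begin{theorem} \label{thm:main2}
Microregular germs form an open and dense set of horizontal germs. Every singular germ lies in the complement, and the complement has infinite codimension. More precisely, the closed sets $\Sigma^r \subset J^r(M,\xi)$ satisfy:
\begin{itemize}
\item $\codim \Sigma^r \geq r+1-m$, if $(M,\xi)$ is analytic.
\item $\codim \Sigma^r \geq \frac{r+1}{\kappa-1} - 3m$, if $(M,\xi)$ is smooth.
\end{itemize}
\end{theorem}

The analytic case consists of Theorems 1 and 2 of \cite{PS}, where the bound obtained is $r-2m-1$. The smooth case is the one conjectured in \cite[Subsection 1.2]{PS}. We use no result of that paper. We do not revisit its applications, and we neither need nor reprove the subanalyticity of $\Sigma^r$.

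\subsection{Earlier work}

The proof in \cite{PS} stratifies $M$ and the annihilator of $\xi$ until certain characteristic distributions have constant rank. It then obtains microflexibility through charts adapted to curves, a triangulation of the parameter space, and a transversality theorem. A. Bhowmick \cite{Bh} later treated smooth distributions of constant growth, using a class of weakly regular curves. His proof combines the Nash--Gromov implicit function theorem with the analysis of a block matrix on jet space. None of these tools is needed here. In Control Theory, the genericity of regular trajectories goes back to E. Sontag \cite{So} and J.-M. Coron \cite{Co}, the latter for smooth systems.

We keep three ideas from \cite{PS}: to define the class by deleting closed sets of jets; to examine the cotangent lift of a singular curve at well-chosen nearby times and then take a closure; and to correct endpoints with finitely many variations. Lemma \ref{lem:singular} is the classical criterion of Pontryagin and Hsu \cite{Hsu}. Differentiating a constraint until some vector field becomes transverse to it is a standard device in accessibility theory; compare \cite{Kr}. Lemma \ref{lem:rank} is modelled on the indicial equation of the method of Frobenius.

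\section{Setup and overview of the proof} \label{sec:setup}

We write $\Op(A)$ for an unspecified open neighbourhood of $A$. Parameter spaces are compact manifolds, possibly with boundary, and families are continuous in the $C^\infty$-topology. If the given families are smooth in the parameters, so are those we construct.

\subsection{Codimension}

A subset of a manifold $N$ has \textbf{dimension} at most $d$ if it is covered by countably many smooth images of manifolds of dimension at most $d$. Its \textbf{codimension} is then at least $\dim(N)-d$. Smooth maps do not raise dimension, preimages under submersions do not lower codimension, and sets of positive codimension have measure zero.

A subset of an analytic manifold is \textbf{semianalytic} if it is locally a finite Boolean combination of sets $\{f>0\}$ with $f$ analytic. We quote two classical facts, for which see \cite[Section 2]{BM}:
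\begin{itemize}
\item[(A1)] The closure of a semianalytic set is semianalytic, of the same dimension.
\item[(A2)] Near any point, a nowhere dense semianalytic set is contained in the zero set of an analytic function with non-zero germ.
\end{itemize}

\subsection{Controls} \label{ssec:controls}

Let $Y_1,\dots,Y_n$ be vector fields on a manifold $N$. A \textbf{trajectory} with (smooth) \textbf{control} $u$ is a solution of $z' = \sum_i u_i Y_i(z)$. Its \textbf{$r$-datum} at time $t$ is
\[ \big(z(t),u(t),u'(t),\dots,u^{(r-1)}(t)\big) \in N \times \R^{nr}. \]
The time is $0$ unless we say otherwise. For a function $g$ on $N$ we have $(g \circ z)' = \sum_i u_i\, (Y_ig) \circ z$. Hence, for $j \leq r$, the derivative $g^{[j]} := (g \circ z)^{(j)}(0)$ is a function of the $r$-datum, which is analytic if $g$ and the $Y_i$ are. For $j \geq 1$ it has the triangular form
\begin{equation} \label{eq:triangular}
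g^{[j]} = \sum_i (Y_ig)(z(0))\, u_i^{(j-1)}(0) + \big(\text{a function of the $(j-1)$-datum}\big).
\end{equation}

Let $P_t$ be the flow of $\sum_i u_iY_i$ from time $t_0$ to time $t$. If we keep $z(t_0)$ fixed and replace $u$ by $u + \epsilon v$, variation of constants gives
\begin{equation} \label{eq:variation}
\partial_\epsilon|_{\epsilon=0}\, z(t) = dP_t \int_{t_0}^t \sum_i v_i(\tau)\, (dP_\tau)^{-1} Y_i(z(\tau))\, d\tau.
\end{equation}

We describe horizontal curves as trajectories in two ways.

\subsubsection{Local controls}
Let $X_1,\dots,X_l$ be a frame of $\xi$ over $U \subset M$. Each horizontal curve in $U$ has a unique control. By \eqref{eq:triangular}, applied to coordinate functions, its $r$-datum and its $r$-jet determine each other smoothly. This gives a chart $J^r(U,\xi) \cong U \times \R^{lr}$. Note also that a curve with velocity $\sum_i u_iX_i + O(t^r)$ has the same $r$-jet as a trajectory with control $u$. So, for any distribution, a jet that is tangent to it to order $r$ is the jet of a tangent curve.

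\subsubsection{Global controls}
Embed $M$ smoothly as a closed submanifold of some $\R^n$, and let $X_i(q)$ be the orthogonal projection to $\xi_q$ of the $i$th basis vector. These fields are bounded, so their trajectories exist as long as the control does. Every trajectory is horizontal, and \emph{every horizontal curve $\gamma$ is a trajectory with control $\gamma'$}.

The map $M \times \R^{nr} \to J^r(M,\xi)$ taking data to jets is a submersion. Indeed, the local control is $Q(\gamma(t))u(t)$ for a surjective matrix $Q$, so in the chart above the map is triangular with surjective diagonal blocks.

\subsection{Singular curves}

A vector field $X$ on $M$ defines the function $h_X(p) = \langle p, X\rangle$ on $T^*M$. Let $X_1,\dots,X_n$ span $\xi$ over an open set. Write $h_i := h_{X_i}$, and let $H_i$ be the cotangent lift of $X_i$, that is, the Hamiltonian field of $h_i$. Then
\begin{equation} \label{eq:bracket}
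H_i h_X = h_{[X_i,X]}.
\end{equation}

\begin{lemma} \label{lem:singular}
Let $\gamma: [a,b] \to M$ be a trajectory of the $X_i$ with control $u$.
\begin{itemize}
\item $\gamma$ is singular if and only if it lifts to a nowhere zero trajectory of the $H_i$, with control $u$, along which all the $h_i$ vanish.
\item If $\gamma$ is regular, the variations of $u$ with compact support in $(a,b)$ already surject onto $T_{\gamma(b)}M$.
\end{itemize}
\end{lemma}
\begin{proof}
Since the $X_i$ span $\xi$, every horizontal variation of $\gamma$ fixing $\gamma(a)$ comes from a variation $v$ of $u$. The trajectories of the $H_i$ over $\gamma$ with control $u$ are the curves $p(t) = p(a) \circ (dP_t)^{-1}$. By \eqref{eq:variation}, the pairing of $p(b)$ with the variation of the endpoint is $\int_a^b \sum_i v_i(t)\, h_i(p(t))\,dt$. This vanishes for all $v$, or for all $v$ compactly supported in $(a,b)$, exactly when all the $h_i \circ p$ vanish.
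\end{proof}

In particular, restrictions of singular curves are singular. Two properties of microregularity follow directly from Definition \ref{def:microregular}:
\begin{itemize}
\item[(M1)] A microregular curve is regular on every subinterval.
\item[(M2)] Given a family $(\gamma_k)$ and a compact set of pairs $(k,t)$ at which it is microregular, every sufficiently large $r$ satisfies $j^r_t\gamma_k \notin \Sigma^r$ on that set. This persists on a neighbourhood of the set, and under $C^r$-small horizontal perturbations.
\end{itemize}
For (M2), note that truncation maps $\Sigma^{r+1}$ into $\Sigma^r$, so the open sets $\{(k,t) \mid j^r_t\gamma_k \notin \Sigma^r\}$ increase with $r$.

\subsection{Outline of the argument}

By Lemma \ref{lem:singular} and Equation \eqref{eq:bracket}, the lift of a singular curve annihilates the brackets of length one, but cannot annihilate all those of length at most $\kappa$. So, on any interval, some bracket function $g$ vanishes identically while some $H_ig$ does not. Wherever $H_ig \neq 0$, each derivative of the equation $g=0$ puts a new condition on the control. This is the whole reason behind Theorem \ref{thm:main2} (Section \ref{sec:jets}).

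Local integrability then follows by general position (Section \ref{sec:integrability}). Microflexibility follows from the finite-dimensional inverse function theorem, and (M2) makes any further perturbation unnecessary (Section \ref{sec:microflexibility}). Section \ref{sec:comparison} matches our definition with that of \cite{PS}. Section \ref{sec:smooth} is needed only when $\xi$ is not analytic.

\section{Inadmissible jets} \label{sec:jets}

\subsection{Trajectories in a zero set}

Let $N$ and $Y_1,\dots,Y_n$ be as in Subsection \ref{ssec:controls}, and let $\SF$ be a finite set of functions on $N$. Define
\[ \SF_0 := \SF, \qquad \SF_{j+1} := \SF_j \cup \{ Y_ig \mid g \in \SF_j,\ 1 \leq i \leq n \}. \]
We say that $\SF$ has \textbf{order at most $d$} if the functions in $\SF_d$ have no common zero. Let $A^r \subset N \times \R^{nr}$ be the set of $r$-data of the trajectories along which every function in $\SF$ vanishes identically.

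\begin{proposition} \label{prop:key}
If $N$, the $Y_i$ and $\SF$ are analytic, and $\SF$ has order at most $d$, then $\overline{A^r}$ has codimension at least $r+1$.
\end{proposition}
\begin{proof}
For each $g \in \SF_d$, consider the semianalytic set
\[ T_g := \Big\{ g^{[0]} = \dots = g^{[r]} = 0, \quad \sum_i (Y_ig)(z(0))^2 > 0 \Big\} \subset N \times \R^{nr}. \]
At a point where $(Y_ig)(z(0)) \neq 0$, differentiate $g^{[0]},\dots,g^{[r]}$ along $Y_i$ and with respect to $u_i(0),\dots,u_i^{(r-1)}(0)$. By \eqref{eq:triangular}, the resulting matrix is triangular, with diagonal entries $(Y_ig)(z(0))$. So $T_g$ is a submanifold of codimension $r+1$. By (A1), the finite union $\bigcup_g \overline{T_g}$ has codimension at least $r+1$. It remains to see that it contains $A^r$.

Let $z$ be a trajectory along which $\SF$ vanishes, and let $\epsilon > 0$ be small. Along $z|_{(-\epsilon,\epsilon)}$, the set $\SF_0$ vanishes identically and $\SF_d$ does not. Pick $j<d$ such that $\SF_j$ vanishes identically and $\SF_{j+1}$ does not. Then there are $g \in \SF_j$, an index $i$, and a time $|t|<\epsilon$ with $(Y_ig)(z(t)) \neq 0$. The $r$-datum of $z$ at time $t$ lies in $T_g$. Now let $\epsilon \to 0$.
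\end{proof}

\subsection{Proof of Theorem \ref{thm:main2} in the analytic case} \label{ssec:proofMain2}

The bound on the codimension is local in $M$. We work near a point $q$, in an open set $U$ carrying an analytic frame $X_1,\dots,X_l$ of $\xi$, and identify $J^r(U,\xi)$ with $U \times \R^{lr}$.

\emph{Singular germs.} Take $N = T^*U \setminus \{\text{zero section}\}$, $Y_i = H_i$, and $\SF = \{h_1,\dots,h_l\}$. By \eqref{eq:bracket}, $\SF_{\kappa-1}$ consists of the functions $h_X$ with $X$ a nested bracket of the $X_i$ of length at most $\kappa$. By the Jacobi and Leibniz identities these brackets span $TU$, so $\SF$ has order at most $\kappa-1$.

Let $\sigma \in J^r(U,\xi)$ be a limit of jets of singular germs. Lift the germs using Lemma \ref{lem:singular}, and scale the lifts to have unit length at time $0$. A subsequence of their $r$-data converges to a point of $\overline{A^r}$ lying over $\sigma$. Thus all such $\sigma$ lie in the image of $\overline{A^r}$ under the projection $N \times \R^{lr} \to U \times \R^{lr}$. Its fibres have dimension $m$, so Proposition \ref{prop:key} shows that this image has codimension at least $r+1-m$.

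\emph{Germs in $V$.} By (A2) we may assume that $V \cap U \subset \{f=0\}$, where some partial derivative of $f$, possibly of order zero, is non-zero at $q$. The coordinate vector fields are combinations of brackets of the $X_i$, so that derivative is a combination, with smooth coefficients, of functions $X_{i_1}\cdots X_{i_j}f$. One of these is therefore non-zero at $q$. After shrinking $U$, Proposition \ref{prop:key} applies with $N=U$, $Y_i=X_i$, and $\SF = \{f\}$. The limits of jets of germs in $V$ thus have codimension at least $r+1$. This proves the bound.

\emph{The remaining claims.} The set of microregular germs is open and contains no singular germ, by definition. A non-empty open set of germs contains $(j^r)^{-1}(O)$ for some $r$ and some non-empty open $O \subset J^r(M,\xi)$, and $r$ can be taken as large as we like. Then $\Sigma^r$ has measure zero and cannot contain $O$. This proves density. \qed

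\section{Local integrability} \label{sec:integrability}

In this Section and the next we use global controls. The only input from Theorem \ref{thm:main2} is that $\codim \Sigma^r \to \infty$. Families of vectors in $\xi$ are the case $a=1$ of the following statement.

\begin{proposition} \label{prop:integrability}
Let $a \geq 1$, let $(\sigma_k)_{k \in K}$ be a family in $J^a(M,\xi)$, and let $K' \subset K$ be closed. Let $(\widetilde\gamma_k)_{k \in \Op(K')}$ be a family of microregular curves, defined near $0$, with $j^a\widetilde\gamma_k = \sigma_k$.

Then there is a family of microregular curves $(\gamma_k: [-\epsilon,\epsilon] \to M)_{k \in K}$ with $j^a\gamma_k = \sigma_k$ for all $k$, and $\gamma_k = \widetilde\gamma_k$ for $k$ near $K'$.
\end{proposition}
\begin{proof}
Let $L \subset \Op(K')$ be a compact neighbourhood of $K'$, and let $\theta_k: \R \to \R^n$ be the Taylor polynomial of $\sigma_k$. A trajectory starting at $\theta_k(0)$ with control $\theta_k' + O(t^a)$ has the same $a$-datum as a horizontal representative of $\sigma_k$, so its $a$-jet is $\sigma_k$. Interpolating between $\widetilde\gamma_k'$ and $\theta_k'$ with a cut-off in $k$, we obtain a family of such controls $(u_k)_{k \in K}$ with $u_k = \widetilde\gamma_k'$ for $k \in L$.

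Using (M2) and Theorem \ref{thm:main2}, fix $r>a$ such that
\[ j^r\widetilde\gamma_k \notin \Sigma^r \text{ for all } k \in L, \qquad \codim \Sigma^r > \dim(K) + m + na. \]
Call $(u^{(a)}(0),\dots,u^{(r-1)}(0)) \in \R^{n(r-a)}$ the \emph{tail} of a control $u$. Let $B$ be the set of tails of those $r$-data whose jet lies in $\Sigma^r$. Since data map to jets by a submersion,
\[ \dim(B) \leq m + nr - \codim \Sigma^r < n(r-a) - \dim(K). \]

Let $c(k)$ be the tail of $u_k$, and approximate $c$ by a smooth map $\hat c: K \to \R^{n(r-a)}$. The set $\{b - \hat c(k) \mid b \in B,\, k \in K\}$ has measure zero. After adding an arbitrarily small constant to $\hat c$, we may therefore assume that $\hat c$ misses $B$. Choose $\beta: K \to [0,1]$ equal to $0$ near $K'$ and to $1$ outside $L$. Let $\gamma_k$ be the trajectory starting at $\theta_k(0)$ with control
\[ u_k(t) + \beta(k) \sum_{j=a}^{r-1} \big(\hat c_j(k) - c_j(k)\big) \frac{t^j}{j!}. \]
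Then $j^a\gamma_k = \sigma_k$, and $\gamma_k = \widetilde\gamma_k$ for $k$ near $K'$. For $k \notin L$ the tail of this control is $\hat c(k) \notin B$, so $j^r\gamma_k \notin \Sigma^r$. For $k \in L$ the same conclusion holds if $\hat c$ is close enough to $c$, because $\Sigma^r$ is closed. By (M2), all the $\gamma_k$ are microregular on a common interval $[-\epsilon,\epsilon]$.
\end{proof}

\section{Microflexibility} \label{sec:microflexibility}

Let $I = [0,1]$. The next statement completes the proof of Theorem \ref{thm:main}.

\begin{proposition} \label{prop:microflexibility}
Let $(\gamma_k: I \to M)_{k \in K}$ be a family of microregular curves. Let $I' \subset I$ and $K' \subset K$ be closed, and set $C = (K \times I') \cup (K' \times I)$. Let $\widetilde\gamma_{k,s}(t)$ be a horizontal deformation, defined for $(k,t) \in \Op(C)$ and $s \in [0,1]$, with $\widetilde\gamma_{k,0} = \gamma_k$.

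Then, for some $\delta>0$, there is a family of microregular curves $(\gamma_{k,s}: I \to M)_{k \in K, s \in [0,\delta]}$ that satisfies $\gamma_{k,0} = \gamma_k$ and agrees with $\widetilde\gamma_{k,s}$ near $C$.
\end{proposition}
\begin{proof}
It suffices to construct a horizontal family: by (M2), it is microregular once $\delta$ is small.

We may assume that $I'$ contains both ends of $I$. Indeed, choose $\rho: K \to [0,1]$ supported in $\Op(K')$ and equal to $1$ near $K'$. Near an end not in $I'$, prescribe the deformation $\widetilde\gamma_{k,\rho(k)s}$, read as $\gamma_k$ where $\rho(k)=0$. After shrinking $\Op(C)$, this is compatible with the given one.

By compactness, there are finitely many disjoint closed intervals in $I \setminus I'$ such that $\widetilde\gamma_{k,s}$ is defined, for all $k$, near the complement of their interiors. On that complement we set $\gamma_{k,s} = \widetilde\gamma_{k,s}$. It remains to fill in one such interval $[a,b]$.

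Choose $\chi: K \times [a,b] \to [0,1]$ supported in $\Op(C)$ and equal to $1$ near $(K \times \{a,b\}) \cup (K' \times [a,b])$. For $v \in C_c^\infty((a,b),\R^n)$, let $\nu_{k,s,v}$ be the trajectory with
\[ \text{initial point } \nu_{k,s,v}(a) = \widetilde\gamma_{k,s}(a) \quad\text{and control}\quad (1-\chi)\gamma_k' + \chi\widetilde\gamma_{k,s}' + v. \]
We want to solve
\begin{equation} \label{eq:closing}
\nu_{k,s,v}(b) = \widetilde\gamma_{k,s}(b).
\end{equation}
If $s=0$, or if $k$ is near $K'$, then $v=0$ is a solution, and $\nu_{k,s,0}$ is $\gamma_k$ or $\widetilde\gamma_{k,s}$, respectively.

By (M1) and Lemma \ref{lem:singular}, the differential $D_k$ of $v \mapsto \nu_{k,0,v}(b)$ at $v=0$ is surjective. As $K$ is compact, there is a single finite-dimensional subspace $E \subset C_c^\infty((a,b),\R^n)$ on which every $D_k$ is surjective. Fix an inner product on $E$, and let $E_k \subset E$ be the orthogonal complement of $\ker(D_k|_E)$. The $E_k$ form a vector bundle over $K$, and each $D_k|_{E_k}$ is an isomorphism. By the inverse function theorem with parameters, there is $\delta>0$ such that, for all $k$ and all $s \leq \delta$, Equation \eqref{eq:closing} has a unique small solution $v(k,s) \in E_k$. It is as regular in $(k,s)$ as the data. By uniqueness, it vanishes for $s=0$ and for $k$ near $K'$.

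Set $\gamma_{k,s} = \nu_{k,s,v(k,s)}$ on $[a,b]$. This curve agrees with $\widetilde\gamma_{k,s}$ at $a$ and $b$, and has the same control on fixed neighbourhoods of these two points. The two curves therefore coincide on those neighbourhoods, so the pieces glue to the required family.
\end{proof}

\begin{remark}
Both Propositions remain true if the curves must also satisfy an open condition on their $a$-jets, such as being immersed. Indeed, the first one prescribes the $a$-jet, and the second one produces a $C^\infty$-small deformation.
\end{remark}

\section{The stratified definition of microregularity} \label{sec:comparison}

Let $(M,\xi)$ be analytic. We recall the definition used in \cite[Sections 6 and 7]{PS}. It starts from a choice of locally finite stratifications of $M$ and of the annihilator $\Ann(\xi) \subset T^*M$ by semianalytic submanifolds, which are required to satisfy the following:
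\begin{itemize}
\item Each stratum of $\Ann(\xi)$ lies over a single stratum of $M$.
\item On each stratum $S$ of $M$, the intersection $\xi \cap TS$ has constant rank.
\item Over the open strata of $M$, the Lie flag consists of distributions $\xi = \xi_1 \subset \xi_2 \subset \cdots$, with annihilators $Z_j$. Each stratum $S$ of $\Ann(\xi)$ over them lies either in the zero section or in some $Z_j \setminus Z_{j+1}$. In the latter case
\[ \Xi_S := TS \cap \ker(d\lambda|_{Z_j}) \cap d\pi^{-1}(\xi) \]
has constant rank. Here $\lambda$ is the Liouville form and $\pi: T^*M \to M$ is the projection.
\end{itemize}
The inadmissible set of \cite{PS} is the closure in $J^r(M,\xi)$ of the jets of the following two types:
\begin{itemize}
\item[(i)] projections of $r$-jets in such a stratum $S$ that are tangent to $\Xi_S$;
\item[(ii)] horizontal $r$-jets tangent to a non-open stratum of $M$.
\end{itemize}

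\begin{proposition} \label{prop:comparison}
Let $V$ be the union of the non-open strata of $M$, which is closed, nowhere dense and semianalytic. Then the inadmissible set of \cite{PS} is $\Sigma^r$.
\end{proposition}
\begin{proof}
Extend a local frame $X_1,\dots,X_l$ of $\xi$ to one of $\xi_j$. The symplectic orthogonal of $TZ_j$ is spanned by the cotangent lifts of this larger frame. A combination of these lifts projects into $\xi$ exactly when it involves only $H_1,\dots,H_l$. Hence $\Xi_S = TS \cap \langle H_1,\dots,H_l \rangle$, and the curves tangent to $\Xi_S$ are the trajectories of the $H_i$ contained in $S$.

Since $\Xi_S$ and $\xi \cap TS$ are distributions, jets tangent to them are realised by tangent curves (Subsection \ref{ssec:controls}). So a jet of type (i) is the jet of a singular germ, by Lemma \ref{lem:singular}, and a jet of type (ii) is the jet of a horizontal germ in $V$. This gives one inclusion.

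Conversely, let $\gamma$ be singular or contained in $V$. In the first case, consider its lift to $\Ann(\xi)$; in the second, consider $\gamma$ itself. Near $t=0$ this curve meets finitely many strata, and their preimages are locally closed. Every interval around $0$ therefore contains an open subinterval mapped into a single stratum. On that subinterval the jets of $\gamma$ are of type (i) or (ii). So $j^r\gamma$ is a limit of such jets.
\end{proof}

\section{The smooth case} \label{sec:smooth}

Only the second bound in Theorem \ref{thm:main2} remains. Analyticity served to control a closure, through (A1). We now avoid closures by estimating the closed set
\[ B^r := \{ f^{[j]} = 0 \text{ for all } f \in \SF \text{ and } j \leq r \} \supset \overline{A^r}. \]
We keep the notation of Section \ref{sec:jets}, with all objects merely smooth. Orders of vanishing are taken at $t=0$ and may be infinite.

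\subsection{A rank estimate}

The following Lemma replaces the triangular matrix in the proof of Proposition \ref{prop:key}.

\begin{lemma} \label{lem:rank}
Let $z$ be a trajectory and $g$ a function such that $(Y_ig) \circ z$ has finite order $a$ for some $i$. For $b \leq r+1$, the map $(g^{[0]},\dots,g^{[b-1]})$ has rank at least $b - a - \dim(N)$ at the $r$-datum of $z$.
\end{lemma}
\begin{proof}
Consider the following curves in $T^*_{z(0)}N$ and $T_{z(0)}N$:
\[ \alpha(t) := d(g \circ P_t)_{z(0)}, \qquad \beta(t) := (dP_t)^{-1}Y_i(z(t)). \]
Their pairing is $(Y_ig)(z(t))$. By Gaussian elimination, we can choose a basis of $T_{z(0)}N$ in which those components $\beta_j$ that have finite order have pairwise distinct orders. Write $b_j$ for the order of $\beta_j$, and $a_j$ for that of the dual component $\alpha_j$. Then $\mu := \min_j (a_j+b_j)$ is at most $a$.

Vary the $i$th component of the control by $t^e$, where $e \geq 0$ is an integer. By \eqref{eq:variation}, the variation of $g \circ z$ is
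\[ \sum_j \alpha_j(t) \int_0^t \tau^e\beta_j(\tau)\,d\tau = R(e)\,t^{e+\mu+1} + O(t^{e+\mu+2}), \qquad R(e) := \sum_{a_j+b_j=\mu} \frac{c_j}{e+b_j+1}, \]
where $c_j \neq 0$ is the product of the leading coefficients of $\alpha_j$ and $\beta_j$. The rational function $R$ has distinct poles, at least one and at most $\dim(N)$. It is therefore non-zero and has at most $\dim(N)-1$ zeros.

At least $b-1-a$ values of $e$ satisfy $e+\mu+1 \leq b-1$. Discard the zeros of $R$. The remaining variations of $g \circ z$ have distinct orders below $b$, so their $(b-1)$-jets are linearly independent.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main2}}

\begin{proposition} \label{prop:keySmooth}
If $\SF$ has order at most $d \geq 1$, then $B^r$ has codimension at least $\frac{r+1}{d} - \dim(N)$.
\end{proposition}
\begin{proof}
Let $c$ be this bound rounded up; we may assume $c \geq 1$. Represent a point of $B^r$ by a trajectory $z$. Let $o_j$ be the minimum of $r+1$ and of the orders of $g \circ z$ for $g \in \SF_j$. Since $o_0 = r+1$ and $o_d = 0$, some $j<d$ satisfies $o_j - o_{j+1} \geq (r+1)/d$. As $o_{j+1} < o_j$, the order $o_{j+1}$ is attained by a function $Y_ig$ with $g \in \SF_j$.

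Apply Lemma \ref{lem:rank} with $a = o_{j+1}$ and $b = o_j$. The functions $g^{[0]},\dots,g^{[b-1]}$ all vanish at our point, and $c$ of them have independent differentials there. The locus where these $c$ functions vanish and have independent differentials is a submanifold of codimension $c$. There are finitely many choices for $g$ and for the $c$ functions, so finitely many such submanifolds cover $B^r$.
\end{proof}

Now repeat Subsection \ref{ssec:proofMain2} with a smooth frame and $V = \emptyset$, using Proposition \ref{prop:keySmooth} in place of Proposition \ref{prop:key}. There $\dim(N) = 2m$ and $d = \kappa-1$, and the projection lowers the codimension by at most $m$. Hence
\[ \codim \Sigma^r \geq \frac{r+1}{\kappa-1} - 3m. \]
The remaining claims of Theorem \ref{thm:main2} follow as before. Sections \ref{sec:integrability} and \ref{sec:microflexibility} did not use analyticity, so Theorem \ref{thm:main} holds for smooth $\xi$ as well. \qed

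\begin{thebibliography}{99}

\bibitem{Bh} A. Bhowmick. \emph{The $h$-principle for maps transverse to bracket-generating distributions}. arXiv:2205.04323.

\bibitem{BM} E. Bierstone, P.D. Milman. \emph{Semianalytic and subanalytic sets}. Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BH} R.L. Bryant, L. Hsu. \emph{Rigidity of integral curves of rank 2 distributions}. Invent. Math. 114 (1993), 435--461.

\bibitem{Co} J.-M. Coron. \emph{Linearized control systems and applications to smooth stabilization}. SIAM J. Control Optim. 32 (1994), 358--386.

\bibitem{EM} Y. Eliashberg, N. Mishachev. \emph{Introduction to the $h$-principle}. Graduate Studies in Mathematics 48, American Mathematical Society, 2002.

\bibitem{Gr86} M. Gromov. \emph{Partial differential relations}. Springer, 1986.

\bibitem{Hsu} L. Hsu. \emph{Calculus of variations via the Griffiths formalism}. J. Differential Geom. 36 (1992), 551--589.

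\bibitem{Kr} A.J. Krener. \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}. SIAM J. Control 12 (1974), 43--52.

\bibitem{PS} \'A. del Pino, T. Shin. \emph{Microflexiblity and local integrability of horizontal curves}. arXiv:2009.14518.

\bibitem{So} E.D. Sontag. \emph{Universal nonsingular controls}. Systems Control Lett. 19 (1992), 221--224.

\end{thebibliography}

\end{document}
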